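\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\RRR{{\mathrm R}}
\def\TTT{{\mathrm T}}
\def\Ric{{\mathrm{Ric}}}
\def\ka{\kappa}

\title{Gradient Ricci Solitons as Euclidean Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a gradient Ricci soliton which is isometrically immersed in Euclidean space with codimension one is rotationally symmetric, up to a flat factor. The result is local and covers shrinking, steady and expanding solitons, with no hypothesis on the curvature or on the potential. It follows that round spheres, the cigar and the Bryant solitons, times Euclidean factors, are the only complete, simply connected, nonflat, shrinking or steady gradient solitons having an open subset isometric to a Euclidean hypersurface.
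\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C24, 53C25, 53C42, 53E20}

\section{Introduction}

This paper is concerned with self--similar Ricci flows which can be realized as hypersurfaces of Euclidean space. A connected Riemannian manifold $(M^n,g)$, not necessarily complete, is a {\em gradient Ricci soliton} if
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\lambda\,g
\end{equation}
for a smooth function $f$ and a real number $\lambda$. One speaks of a shrinking, steady or expanding soliton according as $\lambda$ is positive, zero or negative.

When $f$ is constant the metric is Einstein, and a classical theorem of Fialkow~\cite{fialkow} says that an Einstein hypersurface of $\RR^{n+1}$, $n\geq3$, is flat or a piece of a round sphere. Solitons offer more examples: round cylinders, Hamilton's cigar, and the positively curved steady and expanding solitons of Bryant~\cite{bryant}. The problem of finding all of them has been studied under additional hypotheses. Cho and Kimura~\cite{chokim} considered locally conformally flat hypersurfaces of space forms. Chen and Deshmukh~\cite{chedes} classified the Euclidean hypersurfaces whose soliton field is the tangential part of the position vector. Aquino, de Lima and Gomes~\cite{aqlimgom} studied (almost) solitons whose potential is a height function. To our knowledge, for a general potential the problem has remained open in every dimension $n\geq3$.

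We solve it here. Let us call an $m$--dimensional metric {\em rotationally symmetric} if, on an open dense set, it is locally isometric to a warped product $ds^2+r(s)^2g_{\SS^{m-1}}$.

\begin{teo}\label{mainlocal}
Let $(M^n,g,f)$, $n\geq3$, be a gradient Ricci soliton with a smooth isometric immersion in $\RR^{n+1}$. Then every point of an open dense subset of $M^n$ has a neighborhood which is either flat or isometric to an open subset of $\RR^{n-m}\times\Sigma^m$, where $2\leq m\leq n$ and $\Sigma^m$ is rotationally symmetric.
\end{teo}

The theorem is not a consequence of the pointwise form of the curvature tensor. In dimension three, for instance, the Gauss equation can be solved for every metric of positive sectional curvature, including the steady ``flying wings'' of Lai~\cite{lai}, which are not rotationally symmetric.

Our strategy is the one used by Catino, Mantegazza and Mazzieri~\cite{ancient} for locally conformally flat ancient Ricci flows. There, following~\cite{catman}, the condition on the curvature is differentiated and compared with the equation of the flow. The terms that survive force an eigenvalue of multiplicity $n-1$. The structure of Codazzi tensors with two eigenvalues~\cite{codazzi} then gives a warped product, and analyticity makes the conclusion global. We apply this scheme with the Gauss equation in place of the vanishing of the Weyl tensor, and with the second fundamental form in place of the Schouten tensor.

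The new difficulty is that the Gauss equation is quadratic, so first derivatives survive in the relation among the eigenvalues. We handle them by encoding this relation in one rational function, which turns out to be invariant under a system of Loewner equations. This system is a form of the one that Gibbons and Tsarev~\cite{gibtsa} attached to the reductions of the Benney equations. Residue formulas similar to ours were used in that context by Gibbons, Lorenzoni and Raimondo~\cite{giblorrai}. We prove everything we need about the system.

For complete solitons, it is enough to immerse one open set.

\begin{teo}\label{mainglobal}
Let $(M^n,g,f)$, $n\geq3$, be a complete gradient Ricci soliton. Suppose that some nonempty open subset of $M^n$ admits a smooth isometric immersion in $\RR^{n+1}$. Then either $g$ is flat, or the universal cover of $M^n$ is isometric to $\RR^{n-m}\times\Sigma^m$, where $2\leq m\leq n$ and $\Sigma^m$ is a complete, rotationally symmetric, gradient Ricci soliton with the same constant $\lambda$.
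\end{teo}

In the shrinking and steady cases, the known classifications in dimension two~\cite{bermet} and under local conformal flatness~\cite{caochezhu,caoche,catman,zhang} turn this into an explicit list.

\begin{cor}\label{corshr}
A complete shrinking gradient Ricci soliton of dimension $n\geq3$ has a nonempty open subset isometric to a hypersurface of $\RR^{n+1}$ if and only if its universal cover is $\RR^n$ or a round $\RR^{n-m}\times\SS^m$, $2\leq m\leq n$.
\end{cor}

\begin{cor}\label{corste}
A complete steady gradient Ricci soliton of dimension $n\geq3$ has a nonempty open subset isometric to a hypersurface of $\RR^{n+1}$ if and only if its universal cover is $\RR^n$ or $\RR^{n-m}\times\Sigma^m$, where, up to scaling, $\Sigma^m$ is the cigar $(m=2)$ or the Bryant soliton $(3\leq m\leq n)$.
\end{cor}

In particular, no open piece of a flying wing is a Euclidean hypersurface. By a theorem of Naber~\cite{naber}, complete shrinking Ricci solitons with bounded curvature carry a gradient structure, so Corollary~\ref{corshr} applies to them as well. We do not treat other non--gradient solitons, or curved ambient spaces.

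\section{Notations and preliminaries}

We compute in orthonormal frames and write all sums explicitly. The sign of the Riemann tensor is fixed by the commutation rule
$$
\nabla_i\nabla_j\omega_k-\nabla_j\nabla_i\omega_k=\sum_p\RRR_{ijkp}\,\omega_p\,,
$$
so that $\RRR_{ijij}>0$ on the sphere. Let $h$ be the second fundamental form of the hypersurface with respect to a local unit normal. We denote its trace by $H$ and its eigenvalues by $\ka_1,\dots,\ka_n$. The Gauss equation reads
\begin{equation}\label{gauss}
\RRR_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}\,,\qquad\text{hence}\qquad\Ric=Hh-h^2\,.
\end{equation}
Moreover, $h$ is a Codazzi tensor, that is, $\TTT_{ijk}=\nabla_ih_{jk}$ is symmetric in its three indices. These two properties are all that we use of the immersion.

On a soliton, we consider the one--form
$$
a=h(\nabla f,\cdot\,)-dH\,.
$$

\begin{lemma}\label{lem_identities}
On a gradient Ricci soliton immersed as a Euclidean hypersurface,
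\begin{equation}\label{first}
\sum_p\big(h_{ip}\TTT_{pjk}-h_{jp}\TTT_{pik}\big)=a_ih_{jk}-a_jh_{ik}\,.
\end{equation}
Moreover, in a frame diagonalizing $h$, for $i\neq j$ and $l\neq j$,
\begin{equation}\label{second}
\ka_j\nabla_la_i+\delta_{li}\,\ka_i\nabla_ja_j
=2\sum_p\big(\TTT_{pli}\TTT_{pjj}-\TTT_{plj}\TTT_{pij}\big)-\delta_{li}\,\ka_i\ka_j(\ka_i-\ka_j)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{soliton} and the Gauss equation,
$$
\nabla_i\RRR_{jk}-\nabla_j\RRR_{ik}=-\sum_p\RRR_{ijkp}\nabla_pf=(a_i+\nabla_iH)h_{jk}-(a_j+\nabla_jH)h_{ik}\,.
$$
On the other hand, differentiating $\Ric=Hh-h^2$ gives
$$
\nabla_i\RRR_{jk}-\nabla_j\RRR_{ik}=\nabla_iH\,h_{jk}-\nabla_jH\,h_{ik}+\sum_p\big(h_{ip}\TTT_{pjk}-h_{jp}\TTT_{pik}\big)\,.
$$
This proves~\eqref{first}. Now apply $\nabla_l$ to~\eqref{first} and subtract the same expression with $k$ and $l$ exchanged. Since $(\nabla_l\nabla_k-\nabla_k\nabla_l)h_{ij}=(\ka_j-\ka_i)\RRR_{lkij}$, we obtain
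$$
2\sum_p\big(\TTT_{pli}\TTT_{pjk}-\TTT_{plj}\TTT_{pik}\big)-(\ka_i-\ka_j)^2\RRR_{lkij}
=\nabla_la_i\,h_{jk}-\nabla_la_j\,h_{ik}-\nabla_ka_i\,h_{jl}+\nabla_ka_j\,h_{il}\,.
$$
Formula~\eqref{second} is the case $k=j$.
\end{proof}

We say that a connected open set $U$ is {\em regular} if the multiplicities of the eigenvalues of $h$ are constant on $U$, there is a smooth orthonormal eigenframe $e_1,\dots,e_n$ on $U$, and each of the functions $\ka_i$ and $a_i=a(e_i)$ vanishes either everywhere or nowhere in $U$. Every nonempty open set contains a regular one. On a regular set,
\begin{equation}\label{frame}
\TTT_{ijk}=\delta_{jk}\,e_i(\ka_j)+(\ka_j-\ka_k)\langle\nabla_{e_i}e_j,e_k\rangle\,,
\end{equation}
and~\eqref{first} takes the form
\begin{equation}\label{firstframe}
(\ka_i-\ka_j)\,\TTT_{ijk}=a_i\ka_j\delta_{jk}-a_j\ka_i\delta_{ik}\,.
\end{equation}

\section{Proof of Theorem~\ref{mainlocal}}

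It suffices to find, in any given regular set $U$, a nonempty open subset of the required form. We may therefore shrink $U$ whenever it is convenient.

Let $m$ be the rank of $h$ on $U$. If $m\leq1$, the metric is flat, so let $m\geq2$. If $\ka_i=0$ and $\ka_j\neq0$, then~\eqref{firstframe} gives $\TTT_{ijk}=-a_i\delta_{jk}$. Hence $e_i(H)=-ma_i$. But $a_i=-e_i(H)$ by the definition of $a$, so $a_i=0$ and $\TTT_{kij}=0$ for every $k$. By~\eqref{frame}, the kernel of $h$ is parallel. Thus $U$ is locally the product of a flat factor and of a totally geodesic leaf $\Sigma^m$. The restrictions of $g$, $h$ and $f$ to this leaf satisfy the Gauss, Codazzi and soliton equations.

If $m=2$, then $\nabla^2f=(\lambda-K)g$ on $\Sigma^2$, where $K$ is the Gauss curvature. Near a point where $df\neq0$, the rotation of $\nabla f$ by a right angle is a nonzero Killing field, so the metric is a warped product. If $df$ vanishes identically, then $K$ is constant. In both cases we are done.

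Replacing $M^n$ by $\Sigma^m$, {\em we assume from now on that $n\geq3$ and that $h$ is invertible on the regular set $U$}. We set
$$
A=\{\,i\ :\ a_i\neq0\text{ on }U\,\}\,.
$$
By~\eqref{frame} and~\eqref{firstframe}, $\TTT_{ijk}=0$ whenever $i,j,k$ are pairwise distinct. If $\ka_i=\ka_j$ with $i\neq j$, the same formulas give $a_i=0$ and $\TTT_{ijj}=\TTT_{jij}=0$. Hence $\ka_i$ is a simple eigenvalue for every $i\in A$, and for $j\neq i$ we have
\begin{equation}\label{dkappa}
e_i(\ka_j)=\TTT_{ijj}=\frac{a_i\ka_j}{\ka_i-\ka_j}\quad\text{if }i\in A\,,\qquad e_i(\ka_j)=\TTT_{ijj}=0\quad\text{if }i\notin A\,.
\end{equation}
Together with~\eqref{frame}, this shows that a one--form $\eta$ satisfies
\begin{equation}\label{hess}
\nabla_i\eta_i=e_i(\eta_i)+\ka_i\sum_{k\in A\setminus\{i\}}\frac{a_k\eta_k}{(\ka_k-\ka_i)^2}\qquad\text{for }i\in A\,.
\end{equation}
For $\eta=a$ the formula holds for every $i$, because $a$ vanishes on the multiple eigenspaces.

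For every index $i$, we define
\begin{align*}
Z_i&=\frac{a_i\,(e_i(\ka_i)+a_i)}{\ka_i}+\sum_{k\in A\setminus\{i\}}\frac{a_k^2}{\ka_k-\ka_i}\,,\\
B_i&=\frac{\nabla_ia_i}{\ka_i}=\frac{e_i(a_i)}{\ka_i}+\sum_{k\in A\setminus\{i\}}\frac{a_k^2}{(\ka_k-\ka_i)^2}\,.
\end{align*}
The next relation is our substitute for the one among the Ricci eigenvalues in~\cite{catman,ancient}.

\begin{lemma}\label{lem_eigen}
If $\ka_i\neq\ka_j$, then
\begin{equation}\label{key}
B_i+B_j-2\,\frac{Z_i-Z_j}{\ka_i-\ka_j}+(\ka_i-\ka_j)^2=0\,.
\end{equation}
In particular, the eigenvalues $\ka_i$ with $i\notin A$ all coincide.
\end{lemma}

\begin{proof}
Put $d=\ka_i-\ka_j$. By~\eqref{dkappa},
\begin{align*}
\sum_p\big(\TTT_{pii}\TTT_{pjj}-\TTT_{pij}^2\big)
=&\sum_{k\in A\setminus\{i,j\}}\frac{a_k^2\,\ka_i\ka_j}{(\ka_k-\ka_i)(\ka_k-\ka_j)}\\
&+\frac{a_i\ka_j\,e_i(\ka_i)-a_j\ka_i\,e_j(\ka_j)}{d}-\frac{a_i^2\ka_j^2+a_j^2\ka_i^2}{d^2}\,.
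\end{align*}
The right hand side equals $\ka_i\ka_j(Z_i-Z_j)/d$, term by term. For example, the coefficient of $a_i^2$ in the latter expression is $\ka_j/d-\ka_i\ka_j/d^2=-\ka_j^2/d^2$. Thus~\eqref{key} is formula~\eqref{second} with $l=i$, divided by $\ka_i\ka_j$.

If $i,j\notin A$, equation~\eqref{key} becomes
$$
\sum_{k\in A}a_k^2\Big(\frac1{\ka_k-\ka_i}-\frac1{\ka_k-\ka_j}\Big)^2+(\ka_i-\ka_j)^2=0\,,
$$
which is impossible for $\ka_i\neq\ka_j$.
\end{proof}

We let $\mu=n-|A|$ and we denote by $\sigma$ the common value of the $\ka_i$ with $i\notin A$. If $\mu=0$, all terms containing $\sigma$ are to be omitted. Our aim is to prove that $|A|\leq1$.

{\em Suppose, by contradiction, that $|A|\geq2$.} Since $n\geq3$, there are then at least three distinct eigenvalues, and the system~\eqref{key} can be solved completely.

\begin{lemma}\label{lem_cubic}
There is a polynomial $P(x)=-x^3+c\,x^2+c_1x+c_0$, whose coefficients are smooth functions on $U$, such that $P(\ka_i)=Z_i$ and $P'(\ka_i)=B_i$ for every $i$.
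\end{lemma}

\begin{proof}
Choose three indices with distinct eigenvalues, and determine $c,c_1,c_0$ by imposing $P(\ka_i)=Z_i$ for them. Any cubic with leading coefficient $-1$ satisfies
$$
P'(x)+P'(y)-2\,\frac{P(x)-P(y)}{x-y}+(x-y)^2=0\,.
$$
Hence the differences $\zeta_i=Z_i-P(\ka_i)$ and $\beta_i=B_i-P'(\ka_i)$ obey
$$
(\beta_i+\beta_j)(\ka_i-\ka_j)=2(\zeta_i-\zeta_j)\qquad\text{whenever }\ka_i\neq\ka_j\,.
$$
For the three chosen indices the sums $\beta_i+\beta_j$ vanish, so the three $\beta_i$ vanish. For any other index $k$, we get $\beta_k(\ka_k-\ka_j)=2\zeta_k$ for at least two different values of $\ka_j$. Therefore $\beta_k=\zeta_k=0$.
\end{proof}

We now introduce the rational function
$$
\Theta(x)=P(x)+\sum_{k\in A}\frac{a_k^2}{x-\ka_k}
$$
and, for $i\in A$,
$$
V_i=\frac{e_i}{a_i}\,,\qquad\xi_i(x)=\frac{x}{\ka_i-x}\,,\qquad L_i=V_i+\xi_i\,\partial_x\,.
$$
Primes denote derivatives in $x$, while $V_i$ differentiates on $U$ with $x$ fixed. By~\eqref{dkappa}, $V_i\ka_j=\xi_i(\ka_j)$ for $j\neq i$. We will often use the identity
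\begin{equation}\label{divided}
\xi_i(x)-\xi_i(w)=\frac{\ka_i\,(x-w)}{(\ka_i-x)(\ka_i-w)}\,.
\end{equation}
In terms of $\Theta$, Lemma~\ref{lem_cubic} says that
\begin{equation}\label{doublezero}
\Theta(\sigma)=\Theta'(\sigma)=0
\end{equation}
and that, for $i\in A$ and $y=x-\ka_i$,
\begin{equation}\label{laurent}
\Theta=\frac{a_i^2}{y}+\frac{a_i^2\,(1+V_i\ka_i)}{\ka_i}+\frac{e_i(a_i)}{\ka_i}\,y+O(y^2)\,.
\end{equation}

\begin{lemma}\label{lem_transport}
For every $i\in A$ we have $L_i\Theta=\xi_i'\,\Theta$. In particular, $V_ic=-3$.
\end{lemma}

\begin{proof}
Let $i,j\in A$ be distinct and let $q$ be a third index. By~\eqref{second} and~\eqref{dkappa},
\begin{align*}
\ka_q\nabla_ia_j&=2\big(\TTT_{jii}\TTT_{iqq}+\TTT_{ijj}\TTT_{jqq}-\TTT_{iqq}\TTT_{jqq}\big)\\
&=-2a_ia_j\ka_q\sum_{\text{cyclic in }i,j,q}\frac{\ka_i}{(\ka_i-\ka_j)(\ka_i-\ka_q)}=0\,.
\end{align*}
By~\eqref{frame}, $\nabla_{e_i}e_j=a_j\ka_i(\ka_i-\ka_j)^{-2}e_i$. It follows that
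\begin{equation}\label{bracket}
V_ia_j=\frac{\ka_i\,a_j}{(\ka_i-\ka_j)^2}=\xi_i'(\ka_j)\,a_j\,,\qquad[V_i,V_j]=\frac{\ka_i+\ka_j}{(\ka_i-\ka_j)^2}\,(V_i-V_j)\,.
\end{equation}
Using~\eqref{divided}, we also find
$$
L_i\xi_j=\frac{-\ka_j\,x}{(\ka_i-\ka_j)(\ka_i-x)(\ka_j-x)}=\frac{\ka_j}{(\ka_i-\ka_j)^2}\,(\xi_i-\xi_j)\,,
$$
and therefore
\begin{equation}\label{flat}
[L_i,L_j]=\frac{\ka_i+\ka_j}{(\ka_i-\ka_j)^2}\,(L_i-L_j)\,.
\end{equation}

Consider the rational function $D_i=V_i\Theta+\xi_i\Theta'-\xi_i'\Theta$. For $j\in A\setminus\{i\}$, its polar part at $\ka_j$ is
$$
\frac{a_j^2\,\big(V_i\ka_j-\xi_i(\ka_j)\big)}{(x-\ka_j)^2}+\frac{V_i(a_j^2)-2a_j^2\,\xi_i'(\ka_j)}{x-\ka_j}=0\,.
$$
At $\ka_i$ we have $\xi_i=-1-\ka_i/y$, with $y=x-\ka_i$. By~\eqref{laurent}, the polar part of $\xi_i\Theta'-\xi_i'\Theta$ is
$$
-\frac{a_i^2\,V_i\ka_i}{y^2}-\frac{2e_i(a_i)}{y}\,,
$$
and this cancels the polar part of $V_i\Theta$. At infinity, $D_i=(V_ic+3)x^2+O(x)$. Hence $D_i$ is a polynomial of degree at most two.

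We claim that $D_i$ and $D_i'$ vanish at every eigenvalue other than $\ka_i$. At $\sigma$, this follows by applying $V_i$ to~\eqref{doublezero}. Next, let $j\in A\setminus\{i\}$. Since $[L_i,\Theta\,\partial_x]=D_i\,\partial_x$, the Jacobi identity and~\eqref{flat} give
$$
(L_iD_j-\xi_i'D_j)-(L_jD_i-\xi_j'D_i)=\frac{\ka_i+\ka_j}{(\ka_i-\ka_j)^2}\,(D_i-D_j)\,.
$$
The only term here which could have a pole at $\ka_j$ is
$$
\xi_jD_i'-\xi_j'D_i=-\frac{\ka_jD_i(\ka_j)}{(x-\ka_j)^2}-\frac{2\ka_jD_i'(\ka_j)}{x-\ka_j}+O(1)\,.
$$
As $\ka_j\neq0$, the claim follows. Thus $D_i$ has at least two double zeros, so $D_i=0$.
\end{proof}

Let us call {\em trajectory} a smooth function $w:U\to\mathbb C$ such that, for every $i\in A$, $w$ is nowhere equal to $\ka_i$ and $V_iw=\xi_i(w)$. The functions $0$ and $\sigma$ are trajectories. After shrinking $U$, we can write
\begin{equation}\label{factor}
\Theta(x)=-\frac{\prod_{r=1}^{|A|+3}(x-w_r)}{\prod_{k\in A}(x-\ka_k)}\,,\qquad\sum_rw_r-\sum_{k\in A}\ka_k=c\,,
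\end{equation}
where the zeros $w_r$ are smooth and have constant multiplicities. They differ from the poles, because $a_k\neq0$ for $k\in A$. They are trajectories too: if $V_iw_r\neq\xi_i(w_r)$, then $L_i\Theta$ would vanish at $w_r$ to a lower order than $\Theta$, contrary to Lemma~\ref{lem_transport}.

Trajectories allow us to compute the Hessian of $f$.

\begin{lemma}\label{lem_residue}
Let $z_1,\dots,z_N$ be trajectories and let $\nu_1,\dots,\nu_N$ be constants such that
$$
V_if=\sum_{t=1}^N\frac{\nu_t}{\ka_i-z_t}\qquad\text{for every }i\in A\,.
$$
Then, for every $i\in A$,
$$
\frac{\nabla_i\nabla_if}{\ka_i}=\sum_{t=1}^N\nu_t\Big(c-2\ka_i-z_t-\frac{\Theta(z_t)}{(\ka_i-z_t)^2}\Big)\,.
$$
\end{lemma}

\begin{proof}
Formula~\eqref{hess} is linear and involves only the components $\eta_k$ with $k\in A$. It is thus enough to evaluate it for $\eta_k=a_k/(\ka_k-w)$, where $w$ is a trajectory. Since $V_iw=\ka_i/(\ka_i-w)-1$,
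$$
e_i(\eta_i)=\frac{e_i(a_i)}{\ka_i-w}-\frac{a_i^2\,(1+V_i\ka_i)}{(\ka_i-w)^2}+\frac{\ka_ia_i^2}{(\ka_i-w)^3}\,.
$$
By~\eqref{laurent}, this is $\ka_i$ times the residue at $\ka_i$ of
$$
G(x)=\frac{\Theta(x)}{(x-\ka_i)^2(x-w)}\,.
$$
The other terms of~\eqref{hess} are $\ka_i$ times the residues of $G$ at the points $\ka_k$, $k\in A\setminus\{i\}$. At infinity $G=-1+(c-2\ka_i-w)/x+O(x^{-2})$, so the sum of all the finite residues is $c-2\ka_i-w$. The only one not yet counted is the residue at $w$, which is $\Theta(w)/(\ka_i-w)^2$.
\end{proof}

We apply this lemma twice. From $\ka_ie_i(f)=a_i+e_i(H)$ and~\eqref{dkappa} we get, for $i\in A$,
\begin{equation}\label{df}
V_if=\frac{1+V_i\ka_i}{\ka_i}+\sum_{k\in A\setminus\{i\}}\frac1{\ka_i-\ka_k}+\frac{\mu}{\ka_i-\sigma}-\frac{n-1}{\ka_i}\,.
\end{equation}
By~\eqref{laurent}, the first term is the logarithmic derivative of $(x-\ka_i)\Theta(x)$ at $x=\ka_i$. Hence, by~\eqref{factor},
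$$
V_if=\sum_r\frac1{\ka_i-w_r}+\frac{\mu}{\ka_i-\sigma}-\frac{n-1}{\ka_i}\,.
$$
The coefficients add up to $|A|+3+\mu-(n-1)=4$. Moreover $\sum_rw_r+\mu\sigma=c+H$, and $\Theta$ vanishes at each $w_r$ and at $\sigma$. Lemma~\ref{lem_residue} then yields
$$
\nabla_i\nabla_if=(3c-H)\ka_i-8\ka_i^2+(n-1)\frac{\Theta(0)}{\ka_i}\,.
$$
The soliton equation, on the other hand, reads
\begin{equation}\label{solitonframe}
\nabla_i\nabla_if=\lambda-H\ka_i+\ka_i^2\,.
\end{equation}
We conclude that every $\ka_i$ with $i\in A$ is a zero of
\begin{equation}\label{E}
E(x)=9x^2-3c\,x+\lambda-(n-1)\frac{\Theta(0)}{x}\,.
\end{equation}
In particular $|A|\leq3$. To exclude the two remaining cases we differentiate this relation.

\begin{lemma}\label{lem_diff}
Let $S(x)$ be a linear combination, with constant coefficients, of the functions
$$
1\,,\qquad x^2-\frac{c\,x}3\,,\qquad\frac{x\,\Theta(w)}{(x-w)^2}\quad(w\text{ a trajectory})\,.
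$$
If $i\in A$ and $S(\ka_i)=0$ on $U$, then
\begin{equation}\label{diff}
2S'(\ka_i)\,V_i\ka_i+\ka_iS''(\ka_i)=0\,.
\end{equation}
\end{lemma}

\begin{proof}
We check that each of the listed functions satisfies
\begin{equation}\label{admissible}
L_iS=\frac{x\,\big(S(\ka_i)-S(x)\big)}{(\ka_i-x)^2}\,.
\end{equation}
For the first one this is trivial. For the second, since $V_ic=-3$, both sides are equal to $x(\ka_i+x-c/3)/(\ka_i-x)$. For the third, Lemma~\ref{lem_transport} gives $V_i(\Theta(w))=\xi_i'(w)\Theta(w)$. Using~\eqref{divided} on the left and $x-w=(\ka_i-w)-(\ka_i-x)$ on the right, we see that both sides are equal to
$$
\Big(\frac1{\ka_i-x}+\frac{\ka_i}{(\ka_i-w)^2}-\frac{2\ka_i}{(\ka_i-x)(\ka_i-w)}\Big)\,S(x)\,.
$$
By linearity~\eqref{admissible} holds for every combination $S$, that is,
$$
(V_iS)(x)=x\,\frac{S(\ka_i)-S(x)-(\ka_i-x)S'(x)}{(\ka_i-x)^2}\,.
$$
Letting $x\to\ka_i$, we get $(V_iS)(\ka_i)=\ka_iS''(\ka_i)/2$. Now apply $V_i$ to the identity $S(\ka_i)=0$.
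\end{proof}

Label the indices so that $A=\{1,2\}$ or $A=\{1,2,3\}$. Let $\rho_1=\ka_1$, $\rho_2=\ka_2$ and $\rho_3$ be the roots of the cubic $xE(x)$, so that $\rho_3=\ka_3$ if $|A|=3$. We have
\begin{equation}\label{vieta}
\rho_1+\rho_2+\rho_3=\frac c3\,,\qquad9\rho_1\rho_2\rho_3=(n-1)\Theta(0)\,.
\end{equation}
Lemma~\ref{lem_diff} applies to $E$, because $0$ is a trajectory. If $E'(\ka_i)$ vanished at some point for some $i\in A$, so would $E''(\ka_i)$, and the cubic would have a triple root. This is impossible, since $\ka_1\neq\ka_2$. Hence the three roots are distinct, and~\eqref{diff} gives
\begin{equation}\label{Vkappa}
V_i\ka_i=1-\sum_{j\in\{1,2,3\}\setminus\{i\}}\frac{\ka_i}{\ka_i-\rho_j}\qquad\text{for }i\in A\,.
\end{equation}
Set $w=\rho_3$ and $\varepsilon=3-|A|$, with the agreement that terms multiplied by $\varepsilon$ are omitted when $\varepsilon=0$. If $\varepsilon=1$, then $w$ is a trajectory. Indeed, for $\{i,j\}=\{1,2\}$, equations~\eqref{vieta} and~\eqref{Vkappa} give
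$$
V_iw=-1-V_i\ka_i-\frac{\ka_j}{\ka_i-\ka_j}=\frac{\ka_i}{\ka_i-w}-1=\xi_i(w)\,.
$$
Substituting~\eqref{Vkappa} in~\eqref{df}, we obtain a second expression for the derivatives of $f$,
$$
V_if=\frac{\mu}{\ka_i-\sigma}-\frac{\varepsilon}{\ka_i-w}-\frac{n-3}{\ka_i}\qquad\text{for }i\in A\,.
$$
This time the coefficients add up to zero, and $\mu\sigma-\varepsilon w=H-c/3$. By Lemma~\ref{lem_residue} and~\eqref{solitonframe}, every $\ka_i$ with $i\in A$ is a zero of
$$
x^2-\frac{c\,x}3+\lambda-(n-3)\frac{\Theta(0)}x-\varepsilon\,\frac{x\,\Theta(w)}{(x-w)^2}\,.
$$
Multiplying by $9$ and subtracting $E$, we find that it is also a zero of
$$
F(x)=8\lambda-(8n-26)\frac{\Theta(0)}x-9\varepsilon\,\frac{x\,\Theta(w)}{(x-w)^2}\,.
$$

We claim that $F$ vanishes identically. If $\varepsilon=0$, then $xF(x)$ has degree at most one and three distinct zeros. If $\varepsilon=1$, the polynomial $x(x-w)^2F(x)$ has degree at most three and vanishes at $\ka_1$ and $\ka_2$. Hence
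$$
\frac{F(x)}{E(x)}=\frac{\ell(x)}{(x-w)^3}\,,
$$
where $\ell$ is a polynomial of degree at most one. Both $E$ and $F$ satisfy~\eqref{diff}, so
$$
\Big(\frac FE\Big)'(\ka_i)=\frac{F''(\ka_i)E'(\ka_i)-F'(\ka_i)E''(\ka_i)}{2E'(\ka_i)^2}=0\qquad\text{for }i=1,2\,.
$$
Then $(x-w)\ell'-3\ell$, which has degree at most one, has two distinct zeros. It must be the zero polynomial, and this forces $\ell=0$. The claim is proved.

Letting $x\to\infty$ in $F=0$, we get $\lambda=0$. We also get $\Theta(0)=0$. At a point of $U$ where $w\neq0$, this follows from the residue of $F$ at $x=0$, since $8n-26\neq0$ for every integer $n$. At a point where $w=0$, it follows from~\eqref{vieta}. But then $xE(x)=9x^3-3c\,x^2$ has at most one nonzero root, whereas $\ka_1$ and $\ka_2$ are distinct nonzero roots. This contradiction proves that $|A|\leq1$.

\medskip

We can now conclude. If $A$ is empty, then $h=\sigma g$ by Lemma~\ref{lem_eigen}, and $\sigma$ is a nonzero constant by~\eqref{dkappa}. Thus $U$ is locally a round sphere.

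If $A=\{1\}$, the Codazzi tensor $h$ has the simple eigenvalue $\ka_1$ and the eigenvalue $\sigma$ of multiplicity $n-1$, with $d\sigma\neq0$. This is the warped product case of~\cite[Theorem~2.1]{codazzi}, which in our setting can be checked directly. By~\eqref{frame} and~\eqref{dkappa}, for $j\geq2$,
$$
\nabla_{e_1}e_1=0\,,\qquad\nabla_{e_j}e_1=\frac{e_1(\sigma)}{\ka_1-\sigma}\,e_j\,,\qquad e_j(\ka_1)=e_j(\sigma)=0\,.
$$
Hence $e_1$ is locally the gradient of a function $s$, and $\ka_1$ and $\sigma$ depend only on $s$. It follows that $g=ds^2+r(s)^2\,\overline g$, where $\dot r/r=\dot\sigma/(\ka_1-\sigma)$. By the Gauss equation, all sectional curvatures of $\overline g$ are equal to $\dot r^2+\sigma^2r^2>0$. Therefore $\overline g$ is locally a round metric, and the proof of Theorem~\ref{mainlocal} is complete.

\begin{rem}
Where the rank of $h$ is at least three, the immersion itself is symmetric. Indeed, normalizing $\overline g$ to have curvature one, we get $\dot r^2<1$, so the warped product is realized by a hypersurface of revolution. By the classical Beez--Killing rigidity theorem, the given immersion is locally congruent to the product of this hypersurface with the flat factor.
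\end{rem}

\section{Proof of Theorem~\ref{mainglobal}}

We may assume that $M^n$ is simply connected. We use two known facts. First, a Ricci soliton metric is real analytic in suitable coordinates (see~\cite{ivey}, and~\cite{kotschwar} for general Ricci flows). Second, on a simply connected analytic Riemannian manifold, a Killing field defined on a connected open set extends uniquely to a global, analytic Killing field~\cite{nomizu}.

If $g$ is flat on an open set, it is flat everywhere. Otherwise, by Theorem~\ref{mainlocal}, some connected open set is isometric to the product of an open subset of $\RR^{n-m}$ and of a piece of a warped product $ds^2+r(s)^2g_{\SS^{m-1}}$. The $n-m$ parallel fields of the first factor extend to $M^n$, and they remain parallel by analyticity. By the de Rham theorem, $M^n=\RR^{n-m}\times\Sigma^m$, where $\Sigma^m$ is complete and simply connected and contains the warped piece. Restricting~\eqref{soliton} to a slice shows that $\Sigma^m$ is a gradient soliton with constant $\lambda$.

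If $m=2$, the argument given for surfaces at the beginning of the previous section shows that $\Sigma^2$ is rotationally symmetric. If $m\geq3$, the Killing algebra $\mathfrak{so}(m)$ of the warped piece extends to $\Sigma^m$. By completeness, it integrates to an isometric action of the compact group $\mathrm{Spin}(m)$. The principal orbits fill an open dense set, which meets the warped piece. Hence they are hypersurfaces, and their isotropy algebras are conjugate to the standard $\mathfrak{so}(m-1)$. An invariant metric on such an orbit is locally round and unique up to scaling. So the metric has locally the form $ds^2+r(s)^2g_{\SS^{m-1}}$ near every principal orbit. This proves Theorem~\ref{mainglobal}.

For $m\geq3$, the Weyl and Cotton tensors of $\Sigma^m$ vanish on a dense set, so $\Sigma^m$ is locally conformally flat. The ``only if'' parts of Corollaries~\ref{corshr} and~\ref{corste} are then consequences of the following known results.

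\begin{lemma}[\cite{bermet,caochezhu,caoche,zhang}]
Let $\Sigma^m$ be a complete, simply connected, nonflat gradient Ricci soliton, which is either two--dimensional or locally conformally flat of dimension $m\geq3$. If it is shrinking, it is a round $\SS^m$ or, for $m\geq3$, a round $\RR\times\SS^{m-1}$. If it is steady, it is, up to scaling, the cigar for $m=2$ and the Bryant soliton for $m\geq3$.
\end{lemma}

Conversely, $\RR^n$ and $\RR^{n-m}\times\SS^m$ are Euclidean hypersurfaces. The cigar and the Bryant solitons have the form $ds^2+r(s)^2g_{\SS^{m-1}}$, with $0<\dot r<1$ for $s>0$. Away from the tip, they are isometrically embedded in $\RR^{m+1}$ by
$$
(s,\theta)\longmapsto\Big(r(s)\,\theta\,,\ \int_0^s\sqrt{1-\dot r(\tau)^2}\,d\tau\Big)\,.
$$
Taking the product with $\RR^{n-m}$ completes the proof of both corollaries.

\end{document}
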